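\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\cP{\mathcal{P}}
\newcommand\cV{\mathcal{V}}
\newcommand\cR{\mathcal{R}}
\newcommand\dv{\operatorname{div}}
\newcommand\dom{\operatorname{dom}}
\newcommand\dist{\operatorname{dist}}
\newcommand\supp{\operatorname{supp}}
\newcommand\ch{\operatorname{ch}}
\newcommand\Ric{\operatorname{Ric}}
\newcommand\HS{\mathrm{HS}}
\newcommand\ip[2]{\langle #1,#2\rangle}

\begin{document}

\title{The Kato square root problem and Riesz transforms on non-doubling manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
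\subjclass{42B20 (primary), 47A60, 58J05 (secondary).}
\keywords{Riesz transform, Kato square root problem, resolvent estimates, non-doubling spaces, connected sums}

\begin{abstract}
We study the Riesz transform $\nabla L^{-1/2}$ of an elliptic operator $L=-\dv A\nabla$ with complex bounded measurable coefficients, on complete manifolds whose measure is not doubling. We prove Kato's estimate $\|L^{1/2}u\|_2\simeq\|\nabla u\|_2$ whenever the metric is doubling and Sobolev functions can be approximated, at all positions and scales, from spaces of bounded dimension with square-summable errors. Nothing is assumed about the measures of balls. The result applies to connected sums of Euclidean spaces of different dimensions, and to metrically doubling manifolds of nonnegative Bakry--\'Emery curvature. In particular it holds uniformly over all smooth log-concave measures on $\R^n$.

By analyzing the resolvent at low energy, we also show that Kato's estimate passes from arbitrary complete manifolds of infinite volume to their connected sum. Finally, we show that the theorem of Hassell, Nix and Sikora, that the Riesz transform on a connected sum with a two-dimensional end is bounded exactly for $1<p\le2$, holds for all real measurable elliptic coefficients, symmetric or not.
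\end{abstract}

\maketitle

\section{Introduction}

This paper takes up the study of Riesz transforms on non-doubling manifolds pursued in \cite{HS,HNS}. By a \emph{manifold} we mean a complete connected Riemannian manifold $M$, of dimension $n$, with a measure $\mu=e^{-V}\mathrm{vol}$, where $V$ is smooth. We write $\dv=-\nabla^*$ and $\Delta=-\dv\nabla$, and $\|\cdot\|$ is the norm of $L^2(\mu)$. The $L^p$ theory of the Riesz transform $\nabla\Delta^{-1/2}$, which goes back to Strichartz \cite{St}, starts from the identity $\|\Delta^{1/2}u\|=\|\nabla u\|$. One of its main concerns has been to find out how much depends on the doubling condition $\mu(B(x,2r))\le C\mu(B(x,r))$.

Connected sums are the standard test for this. We write $M=M_1\#\cdots\#M_l$ if the complement of a compact subset of $M$ is a disjoint union of open sets $E_i$, each identified, with its metric and measure, with the complement of a compact subset of $M_i$. The examples of Grigor'yan and Saloff-Coste \cite{GS} are
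\begin{equation}\label{model}
M=(\R^{n_1}\times\Sigma_1)\#\cdots\#(\R^{n_l}\times\Sigma_l),\qquad n_i\ge1,\quad \Sigma_i\text{ compact},\quad V=0.
\end{equation}
They are doubling only when all the $n_i$ agree. Hassell and Sikora \cite{HS} treated the case $\min n_i\ge3$, and Hassell, Nix and Sikora proved

\begin{theorem}[\cite{HNS}]\label{thm:HNS}
Let $M$ be as in \eqref{model} with $l=2$, $n_1=2$ and $n_2\ge3$. Then $\nabla\Delta^{-1/2}$ is of weak type $(1,1)$, and for $1<p<\infty$ it is bounded on $L^p$ precisely when $p\le2$.
\end{theorem}

Chen, Jiang, Li and Li \cite{CJLL} have since proved the positive part of this statement on every complete manifold, as conjectured by Coulhon and Duong. So doubling is not needed to pass from $L^2$ to $L^p$ for $p<2$.

We consider the corresponding question for the $L^2$ estimate itself, which is the main difficulty once the operator is not self-adjoint. Call a measurable field $A$ of endomorphisms of a Hermitian vector bundle \emph{accretive} if
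\[
\operatorname{Re}\ip{A\xi}{\xi}\ge\lambda|\xi|^2,\qquad |A\xi|\le\Lambda|\xi|
\]
with constants $\lambda,\Lambda>0$. For such $A$ on the complexified tangent bundle, let $L=-\dv A\nabla$ be the maximal accretive operator with form domain $W^{1,2}(M)$. We say that $M$ has the \emph{Kato property} if, for every accretive $A$,
\begin{equation}\label{kato}
\dom L^{1/2}=W^{1,2}(M)\qquad\text{and}\qquad\|L^{1/2}u\|\simeq\|\nabla u\|.
\end{equation}
For $\R^n$ this was Kato's conjecture, proved by Auscher, Hofmann, Lacey, McIntosh and Tchamitchian \cite{AHLMT}. Its extensions to manifolds in \cite{Mo,BM,AMR} use doubling at small scales, and give the estimate with an extra term $\|u\|$ on both sides. The homogeneous estimate \eqref{kato}, which is what the Riesz transform requires, has been obtained for $A_2$ weights \cite{CR}, nilpotent groups \cite{BEM} and cylinders \cite{BR}. These are all doubling spaces.

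To state our results we need some notation. We call $M$ \emph{metrically doubling} if each ball can be covered by a bounded number of balls of half the radius. This condition does not involve $\mu$. Sums over $t$ always run over the dyadic numbers $2^\Z$, and for each such $t$ we fix a maximal $t$-separated set $X_t\subset M$. A weight $\omega$ is \emph{$r$-slow} if it is positive and bounded and $\log\omega$ is $1/r$-Lipschitz. We write $\|\cdot\|_\omega$ for the norm of $L^2(\omega\mu)$. When $\omega=e^{-d(z,\cdot)/t}$ we denote the norm and distance by $\|\cdot\|_{z,t}$ and $\dist_{z,t}$.

\begin{definition}\label{def:D}
We say that $M$ has the \emph{Dorronsoro property} if there are constants $N,C$ and $c\in(0,1]$, and subspaces $\cP_{z,t}\subset L^2(e^{-d(z,\cdot)/t}\mu)$ of dimension at most $N$, such that
\begin{equation}\label{D}
\sum_{t\le cr}\sum_{z\in X_t}\omega(z)\,t^{-2}\dist_{z,t}(u,\cP_{z,t})^2\le C\|\nabla u\|_\omega^2
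\end{equation}
for all $u\in W^{1,2}(M)$, all $r>0$ and all $r$-slow weights $\omega$.
\end{definition}

On $\R^n$, with the affine functions as $\cP_{z,t}$, this is a localized form of Dorronsoro's theorem \cite{Do}. In general the elements of $\cP_{z,t}$ may be discontinuous, and the spaces at different positions and scales may be unrelated. Our first main result is

\begin{theorem}\label{thm:main}
A metrically doubling manifold with the Dorronsoro property has the Kato property. The constants in \eqref{kato} depend only on $\lambda,\Lambda,N,C,c$ and the metric doubling constant.
\end{theorem}

We deduce this from a more general result, Theorem~\ref{thm:DB}, which gives a bounded holomorphic functional calculus for perturbed first order systems. The hypotheses can be verified for the manifolds \eqref{model}, and also under the curvature condition in Bakry's theorem on Riesz transforms \cite{Ba}.

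\begin{theorem}\label{thm:ex}
The following manifolds, and all finite products of them, have the Kato property:
\begin{enumerate}
\item[(i)] metrically doubling manifolds with $\Ric+\nabla^2V\ge0$;
\item[(ii)] the connected sums \eqref{model}.
\end{enumerate}
In case \textup{(i)} the constants depend only on $n,\lambda,\Lambda$ and the metric doubling constant. In particular, on $(\R^n,e^{-V}dx)$ with $V$ convex they depend only on $n,\lambda,\Lambda$.
\end{theorem}

Carron, Coulhon and Hassell \cite{CCH} asked when bounds for the Riesz transform survive gluing. Theorem~\ref{thm:HNS} shows that $L^p$ bounds can be lost for every $p>2$. Our second main result is that the $L^2$ bound for rough coefficients survives.

\begin{theorem}\label{thm:glue}
Let $M_1,\dots,M_l$ be manifolds of infinite volume with the Kato property. Then $M_1\#\cdots\#M_l$ has the Kato property.
\end{theorem}

No doubling condition of either kind is imposed here, and any number of the ends may be parabolic. For instance, the summands may include hyperbolic spaces (by \cite{BM} and the spectral gap) and noncompact nilpotent groups \cite{BEM}. Lastly, we extend Theorem~\ref{thm:HNS} to rough coefficients.

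\begin{theorem}\label{thm:Lp}
Let $A$ be real and accretive, not necessarily symmetric. If $M$ has the Kato property, then $\nabla L^{-1/2}$ is of weak type $(1,1)$ and bounded on $L^p$ for $1<p\le2$. On the manifolds of Theorem~\ref{thm:HNS} it is unbounded on $L^p$ for every $p>2$.
\end{theorem}

\begin{remark}
We do not claim that the Dorronsoro property is necessary for \eqref{kato}, and we do not know whether metric doubling can be omitted from Theorem~\ref{thm:ex}(i). The dependence on $n$ cannot be removed; see Remark~\ref{rem:dim}.
\end{remark}

Let us indicate how doubling is avoided. The proof in \cite{AHLMT} replaces a gradient by its averages over dyadic cubes, and then estimates a Carleson measure by a stopping time argument. Doubling is used to compare neighbouring cubes. We replace the cubes by a tree of slowly varying weights, each of which is the sum of its children. Resolvents are bounded on each of the weighted spaces, so no comparison of neighbours is needed. The stopping time argument is replaced by a `key lemma' on martingales with values in a tree of Hilbert spaces. We prove it by solving a Riccati recursion along the tree, which gives a family of estimates depending on a parameter. The estimate we want is not in this family, but it follows by extrapolation in the parameter, and this is where the bound $N$ on the dimension enters. The proof of Theorem~\ref{thm:glue} is separate. At low energy the ends communicate, up to harmless errors, through one flux each, and we control these fluxes by Hardy's inequality.

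We finish by recording the ideas we have borrowed and some related work. The test functions in Section~\ref{sec:quad} are of the kind used in \cite{AHLMT}, and the first order formulation is that of \cite{AKM,AAM}. Bellman functions with a parameter, followed by polynomial extrapolation, were used for matrix Carleson embeddings by Nazarov, Pisier, Treil and Volberg \cite{NPTV} and by Culiuc and Treil \cite{CT}. Our key lemma develops that idea into a local $Tb$ theorem. A local $Tb$ theorem with matrix weights, under a reverse H\"older condition, is due to Ros\'en \cite{Ro}. For singular integrals with standard kernels, doubling was removed from the $Tb$ theorem by Nazarov, Treil and Volberg \cite{NTV}. Our passage from $L^2$ to $L^1$ adapts the obstacle method of Ouyang, Spector and Stockdale \cite{OSS} and of \cite{CJLL}. Gluing for the Riesz transform of the Laplacian is studied in \cite{Ca,Dev,Ji,He,LSW}.

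\section{Martingales on trees}\label{sec:trees}

\subsection{An extrapolation lemma}

\begin{lemma}\label{lem:extra}
Let $T$ be a self-adjoint operator on a Hilbert space $H$ with $1\le T\le C_1$. Let $\theta$ be a linear map from $H$ to a Hilbert space, with $\|\theta\|\le C_1$, such that $\|h\|\le\|\theta h\|$ on a subspace $H^0$ of codimension at most $N$. Then
\[
\|\theta x\|\le C\sum_{\sigma=2}^{N+2}\big\|\theta(\sigma T-1)^{-1}x\big\|,\qquad x\in H,
\]
where $C$ depends only on $N$ and $C_1$.
\end{lemma}

\begin{proof}
Call the sum on the right $\eta$. For a polynomial $p$, let $[p]$ be the sum of the moduli of its coefficients. Put $q(w)=\prod_{\sigma}(\sigma w-1)$ and $y=q(T)^{-1}x$. The polynomials $q(w)/(\sigma w-1)$ form a basis of those of degree at most $N$. Hence
\begin{equation}\label{poly}
\|\theta p(T)y\|\le C[p]\,\eta\qquad\text{whenever }\deg p\le N.
\end{equation}
Counting dimensions, we find such a $p$ with $[p]=1$ and $p(T)y\in H^0$. For this $p$ we have $\|p(T)y\|\le C\eta$.

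Factor $p=p_1p_2$, where $p_1$ is monic and carries exactly the zeros of $p$ of modulus at most $2C_1$. Then $[p_1]\le C$, and $p_2(w)=p_2(0)\prod(1-w/w_j)$ with $|w_j|>2C_1$. Thus $1=[p]\le C|p_2(0)|$, and $|p_2|\ge2^{-N}|p_2(0)|\ge1/C$ on the spectrum of $T$. It follows that $\|p_1(T)y\|\le C\eta$.

Since $p_1$ is monic, we can write $q=(N+2)!\,w^jp_1+p_3$ with $j\le N+1$, $\deg p_3\le N$ and $[p_3]\le C$. Then $x=(N+2)!\,T^jp_1(T)y+p_3(T)y$. The first term has norm at most $C\eta$, and \eqref{poly} applies to the second.
\end{proof}

\subsection{The key lemma}

Consider a countable union of countable rooted trees with generations $0,\dots,m$, whose leaves are the nodes of generation $m$. We write $\ch(a)$ for the set of children of $a$, and $b\le a$ if $b$ is $a$ or one of its descendants. Let $\cV$ be a vector space with an inner product $\ip\cdot\cdot_a$ for each node $a$, such that
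\begin{equation}\label{contr}
\sum_{b\in\ch(a)}\|h\|_b^2\le\|h\|_a^2,\qquad h\in\cV.
\end{equation}
Let $H_a$ be the completion of $\cV$ in $\|\cdot\|_a$. For $b\le a$ the identity extends to a contraction $H_a\to H_b$, which we suppress from the notation. A \emph{martingale below $a$} is a family $x=(x_b)_{b\le a}$, with $x_b\in H_b$, such that
\[
\|x\|^2:=\sum_{\text{leaves }b\le a}\|x_b\|_b^2<\infty,\qquad
\ip{x_b}{h}_b=\sum_{b'\in\ch(b)}\ip{x_{b'}}{h}_{b'}
\]
for all $h\in\cV$ and all $b\le a$ that are not leaves.

\begin{lemma}[The key lemma]\label{lem:key}
For each node $a$, let $\theta_a$ be a linear map from $H_a$ to a Hilbert space, with $\|\theta_a\|\le C_0$. Assume the following for each $a$.
\begin{enumerate}
\item[(i)] $\|h\|_a\le\|\theta_ah\|$ on a subspace of $H_a$ of codimension at most $N$.
\item[(ii)] If $h\in\cV$ and $\sum_{b\in\ch(a)}\|h\|_b^2>\frac23\|h\|_a^2$, then some martingale $x$ below $a$ satisfies
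\[
|\ip{x_a}{h}_a|\ge\tfrac14\|h\|_a^2,\qquad\|x\|^2+\sum_{b\le a}\|\theta_bx_b\|^2\le C_0\|h\|_a^2.
\]
\end{enumerate}
Then every martingale $x$ below any node $a$ satisfies $\sum_{b\le a}\|\theta_bx_b\|^2\le C\|x\|^2$, where $C$ depends only on $N$ and $C_0$.
\end{lemma}

\begin{proof}
We use two elementary facts about bounded, positive, invertible operators. First, if $S\le T$, then
\begin{equation}\label{inv}
S^{-1}-T^{-1}\ge T^{-1}(T-S)T^{-1},
\end{equation}
because the two sides differ by $T^{-1}(T-S)S^{-1}(T-S)T^{-1}$. Second, let $S$ act on $H_a$ and $S_b$ on $H_b$, with $\ip{Sh}{h}_a\ge\sum_{b\in\ch(a)}\ip{S_bh}{h}_b$, where $a$ is not a leaf. Then every martingale satisfies
\begin{equation}\label{convex}
\ip{S^{-1}x_a}{x_a}_a=\sup_{h\in\cV}\big(2\operatorname{Re}\ip{x_a}{h}_a-\ip{Sh}{h}_a\big)\le\sum_{b\in\ch(a)}\ip{S_b^{-1}x_b}{x_b}_b.
\end{equation}

Starting from the leaves, define self-adjoint operators $G_a'$ and $G_a$ on $H_a$ by
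\begin{equation}\label{riccati}
\ip{(1-G_a')h}{h}_a=\sum_{b\in\ch(a)}\ip{(1-G_b)h}{h}_b,\qquad G_a^{-1}=(G_a')^{-1}+\theta_a^*\theta_a.
\end{equation}
Thus $G_a'=1$ at a leaf. By induction and \eqref{contr}, all these operators are bounded below by $(1+C_0^2)^{-m-1}$, and
\begin{equation}\label{GG}
(1+C_0^2)^{-1}G_a'\le G_a\le G_a'\le1.
\end{equation}

\emph{Step 1: a lower bound for $G_a$ independent of $m$.} We can rewrite the first equation in \eqref{riccati} as
\begin{equation}\label{loss}
\ip{G_a'h}{h}_a=\sum_{b\in\ch(a)}\ip{G_bh}{h}_b+\Big(\|h\|_a^2-\sum_{b\in\ch(a)}\|h\|_b^2\Big).
\end{equation}
So \eqref{convex} applies with $S=G_a'$ and $S_b=G_b$. By induction from the leaves, every martingale below $a$ satisfies
\[
\ip{G_a^{-1}x_a}{x_a}_a\le\|x\|^2+\sum_{b\le a}\|\theta_bx_b\|^2.
\]
If $h$ and $x$ are as in (ii), the Cauchy--Schwarz inequality now gives
\[
\tfrac1{16}\|h\|_a^4\le\ip{G_a^{-1}x_a}{x_a}_a\ip{G_ah}{h}_a\le C_0\|h\|_a^2\,\ip{G_ah}{h}_a.
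\]
For all other $h\in\cV$, \eqref{loss} gives $\ip{G_a'h}{h}_a\ge\frac13\|h\|_a^2$, and we use \eqref{GG}. Hence $T_a=G_a^{-1}$ satisfies $1\le T_a\le C_1$, with $C_1$ depending only on $C_0$.

\emph{Step 2: estimates with a parameter.} For $\sigma\ge2$ put $U_a=\sigma-G_a$ and $U_a'=\sigma-G_a'$. By \eqref{inv} we have $U_a-U_a'=G_a'-G_a\ge G_a\theta_a^*\theta_aG_a$. A second use of \eqref{inv} gives, for any martingale,
\[
\ip{U_a^{-1}x_a}{x_a}_a+\|\theta_aG_aU_a^{-1}x_a\|^2\le\ip{(U_a')^{-1}x_a}{x_a}_a.
\]
At a leaf the right side is at most $\|x_a\|_a^2$. At any other node it is at most $\sum_{b\in\ch(a)}\ip{U_b^{-1}x_b}{x_b}_b$. Indeed $U_a'=(\sigma-1)+(1-G_a')$, so \eqref{contr} and \eqref{riccati} allow us to use \eqref{convex} with $S=U_a'$ and $S_b=U_b$. We sum over the tree and note that $G_bU_b^{-1}=(\sigma T_b-1)^{-1}$. The result is
\[
\sum_{b\le a}\big\|\theta_b(\sigma T_b-1)^{-1}x_b\big\|^2\le\|x\|^2.
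\]
By (i) and Step 1, Lemma~\ref{lem:extra} applies at every node with the same constant. This finishes the proof.
\end{proof}

\section{Quadratic estimates}\label{sec:quad}

In this section $M$ is metrically doubling. The number of points of $X_t$ in a ball of radius $jt$ then grows at most polynomially in $j$. Consequently, if $K\ge1$ and $\omega$ is $r$-slow with $r\ge2Kt$, then
\begin{equation}\label{netsum}
\sum_{z\in X_t}\omega(z)e^{-d(z,y)/(Kt)}\le C_K\,\omega(y),\qquad y\in M.
\end{equation}

\subsection{Resolvents on weighted spaces}

Let $D$ be a self-adjoint operator on the $L^2$ sections of a Hermitian vector bundle over $M$. We assume that every bounded Lipschitz function $\eta$ preserves $\dom D$, and that
\[
|[D,\eta]v|\le|\nabla\eta|\,|v|\quad\text{almost everywhere}.
\]
Let $\cR$ be the closure of the range of $D$, and let $B$ be an accretive field. We recall from \cite{AAM} that $DB$ is bisectorial, that $\|(1+isDB)^{-1}\|\le\Lambda/\lambda$ for real $s$, and that $L^2=\ker DB\oplus\cR$, with projections bounded in terms of $\lambda,\Lambda$. Put
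\[
P_s^B=(1+s^2(DB)^2)^{-1},\qquad Q_s^B=sDB\,P_s^B.
\]
We omit the superscript when $B=1$.

\begin{lemma}\label{lem:res}
There is $\tau_0=\tau_0(\lambda,\Lambda)>0$ such that, if $\omega$ is $r$-slow and $|s|\le\tau_0r$, then $(1+isDB)^{-1}$, $P_s^B$ and $Q_s^B$ have norm at most $2\Lambda/\lambda$ on $L^2(\omega\mu)$. For $B=1$ we may take $\tau_0=1$, and
\begin{equation}\label{LP}
\sum_{t\le r}\|Q_tF\|_\omega^2\le C\|F\|_\omega^2,\qquad F\in L^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta=\omega^{1/2}$ and $v=(1+isDB)^{-1}F$. Then
\[
\eta v=(1+isDB)^{-1}\big(\eta F+is[D,\eta]Bv\big),\qquad\|[D,\eta]Bv\|\le\frac{\Lambda}{2r}\|\eta v\|.
\]
If $|s|\le\lambda\Lambda^{-2}r$, the commutator term can be absorbed. The operators $P_s^B$ and $iQ_s^B$ are half the sum and half the difference of $(1\mp isDB)^{-1}$, so they obey the same bound. For $B=1$ and $t\le r$, the same identity gives $\|\eta Q_tF-Q_t(\eta F)\|\le(t/r)\|\eta F\|$. Now \eqref{LP} follows from the spectral theorem, applied to $\eta F$.
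\end{proof}

We can now state the first order form of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:DB}
Suppose that there are $N,C$, $c\in(0,1]$ and spaces of sections $\cP_{z,t}\subset L^2(e^{-d(z,\cdot)/t}\mu)$, of dimension at most $N$, such that
\begin{equation}\label{D1}
\sum_{t\le cr}\sum_{z\in X_t}\omega(z)\dist_{z,t}(P_tF,\cP_{z,t})^2\le C\|F\|_\omega^2
\end{equation}
for all $F\in\cR$, all $r>0$ and all $r$-slow $\omega$. Then for every accretive $B$,
\begin{equation}\label{quad}
\int_0^\infty\|Q_s^BF\|^2\,\frac{ds}s\simeq\|F\|^2,\qquad F\in\cR.
\end{equation}
Hence $DB$ has a bounded holomorphic functional calculus. The constants depend only on $\lambda,\Lambda,N,C,c$ and the metric doubling constant.
\end{theorem}

The proof occupies the next two subsections.

\subsection{A tree of weights}

Fix a dyadic number $\delta\le c/5$. Let $t_0$ be any dyadic number and $m$ any positive integer, and put $t_k=\delta^kt_0$. No constant below depends on $t_0$ or $m$. For $z\in X_{t_k}$ define
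\[
\phi_{k,z}(y)=e^{-2d(z,y)/t_k}\Big/\sum_{z'\in X_{t_k}}e^{-2d(z',y)/t_k}.
\]
The denominator is finite and at least $e^{-2}$, and $\log\phi_{k,z}$ is $4/t_k$-Lipschitz. The nodes of generation $k\le m$ are the sequences $a=(z_0,\dots,z_k)$ with $z_j\in X_{t_j}$. The children of a node are obtained by appending an arbitrary point of the next net. Set
\[
\omega_a=\phi_{0,z_0}\cdots\phi_{k,z_k}.
\]
Then $\omega_a$ is $(t_k/5)$-slow. It is the sum of the weights of its children when $k<m$, and the weights of the roots add up to $1$. If $b=(b',z)$ has generation $j$, then since $5\delta\le1$,
\begin{equation}\label{conc}
\omega_b(y)\le\omega_{b'}(z)e^{5d(z,y)/t_{j-1}}\,e^2e^{-2d(z,y)/t_j}\le e^2\omega_{b'}(z)\,e^{-d(z,y)/t_j}.
\end{equation}
For a root the final bound holds with $\omega_{b'}=1$. In particular $\cP_b:=\cP_{z,t_j}$ is contained in $L^2(\omega_b\mu)$. Let $\pi_b$ be the orthogonal projection of this weighted space onto $\cP_b$.

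We take $\cV=\cR\cap\dom D$. For $b$ of generation $j$ we define
\[
\|h\|_b^2=\|h\|_{\omega_b}^2+\|t_jDh\|_{\omega_b}^2,\qquad
\theta_bh=\big(Q^B_{\tau t_j}h,\ t_jDh,\ h-\pi_bh\big)\in L^2(\omega_b\mu)^3,
\]
where $\tau\le\tau_0/5$ will be chosen in terms of $\lambda,\Lambda$. Then \eqref{contr} holds, and the $\theta_b$ are uniformly bounded by Lemma~\ref{lem:res}. Condition (i) of the key lemma holds on the subspace where $\pi_bh=0$.

Each $F\in\cR$ determines elements $x_b\in H_b$ by
\[
\ip{x_b}{h}_b=\int\ip Fh\,\omega_b\,d\mu,\qquad h\in\cV.
\]
We have $\|x_b\|_b\le\|F\|_{\omega_b}$. Since the weights are additive, these elements form a martingale below any node $a$, with norm at most $\|F\|_{\omega_a}$.

\begin{lemma}\label{lem:compare}
If $b$ has generation $j$ and $t=t_j$, then
\begin{align}
\|Q_{\tau t}^BF\|_{\omega_b}&\le\|\theta_bx_b\|+C\|Q_tF\|_{\omega_b},\label{lower}\\
\|\theta_bx_b\|&\le\|Q_{\tau t}^BF\|_{\omega_b}+\|(1-\pi_b)P_tF\|_{\omega_b}+C\|Q_tF\|_{\omega_b}.\label{upper}
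\end{align}
\end{lemma}

\begin{proof}
We have $P_tF\in\cV$, $tDP_tF=Q_tF$ and $F-P_tF=tDQ_tF$. So for $h\in\cV$,
\[
\ip{x_b-P_tF}{h}_b=\int\big(\ip{tDQ_tF}{h}-\ip{Q_tF}{tDh}\big)\omega_b\,d\mu=t\int\ip{Q_tF}{[D,\omega_b]h}\,d\mu.
\]
Thus $\|x_b-P_tF\|_b\le5\|Q_tF\|_{\omega_b}$, and we may replace $\theta_bx_b$ by
\[
\theta_bP_tF=\big(Q^B_{\tau t}F-\tau^{-1}(1-P_{\tau t}^B)B^{-1}Q_tF,\ \ Q_tF,\ \ (1-\pi_b)P_tF\big).
\]
Both inequalities now follow from Lemma~\ref{lem:res}.
\end{proof}

\subsection{Test functions}

\begin{proof}[Proof of Theorem~\ref{thm:DB}]
We verify condition (ii) of the key lemma. Let $a$ have generation $k$, write $\omega=\omega_a$, and let $h$ be as in (ii). Then $a$ is not a leaf, and
\[
\|h\|_\omega^2+\delta^2\|t_kDh\|_\omega^2>\tfrac23\big(\|h\|_\omega^2+\|t_kDh\|_\omega^2\big).
\]
This forces $\|t_kDh\|_\omega\le\|h\|_\omega$. Put
\[
F=(1+i\tau t_kDB)^{-1}h,
\]
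and let $x$ be the corresponding martingale. Here $F=h-i\tau t_kDBF\in\cR$ and $\|F\|_\omega\le(2\Lambda/\lambda)\|h\|_\omega$. Moreover
\[
\big|\ip{x_a}{h}_a-\|h\|_\omega^2\big|=\tau t_k\Big|\int\ip{BF}{\omega Dh+[D,\omega]h}\,d\mu\Big|\le\frac{12\Lambda^2\tau}{\lambda}\|h\|_\omega^2.
\]
We fix $\tau$ so that the last constant is at most $1/2$. Then $|\ip{x_a}{h}_a|\ge\frac14\|h\|_a^2$.

It remains to bound $\sum_{b\le a}\|\theta_bx_b\|^2$ by $C\|h\|_\omega^2$. The term $b=a$ is at most $C\|F\|_\omega^2$. For the others we use \eqref{upper}, and first sum over the nodes $b\le a$ of a fixed generation $j>k$, whose weights add up to $\omega$. There are three terms. Since
\[
Q^B_{\tau t_j}F=-i\delta^{j-k}P^B_{\tau t_j}(h-F),
\]
the first contributes at most $C\delta^{2(j-k)}\|h\|_\omega^2$. By \eqref{conc}, the second contributes at most
\[
C\sum_{z\in X_{t_j}}\omega(z)\dist_{z,t_j}(P_{t_j}F,\cP_{z,t_j})^2.
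\]
The third contributes at most $C\|Q_{t_j}F\|_\omega^2$. As $t_j\le c\,t_k/5$, we can sum the last two expressions over $j$ by \eqref{D1} and \eqref{LP}, with $r=t_k/5$. This proves (ii).

Now let $F\in\cR$ be arbitrary. We apply the key lemma to its martingale below each root, add the results, and use \eqref{lower}. This gives
\[
\sum_{j=0}^m\|Q^B_{\tau t_j}F\|^2\le C\|F\|^2+C\sum_{j=0}^m\|Q_{t_j}F\|^2\le C\|F\|^2.
\]
By the resolvent identity, $\|Q_s^BF\|\le C\|Q^B_{\tau t_j}F\|$ for $\tau t_{j+1}\le s\le\tau t_j$. Letting $m\to\infty$ and then $t_0\to\infty$, we obtain the upper bound in \eqref{quad}. It extends to all $F\in L^2$, because $Q_s^B$ vanishes on $\ker DB$.

The adjoint $B^*D$ is similar to $DB^*$, and $B^*$ is accretive, so the adjoint satisfies the same upper bound. The lower bound and the bounded functional calculus follow from these two upper bounds by McIntosh's theorem; see \cite{Mc,AAM}.
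\end{proof}

\subsection{The square root}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
On pairs consisting of a function and a vector field, take
\begin{equation}\label{Ddef}
D=\begin{pmatrix}0&-\dv\\\nabla&0\end{pmatrix},\qquad B=\begin{pmatrix}1&0\\0&A\end{pmatrix}.
\end{equation}
By density it is enough to check \eqref{D1} for $F=(f,\nabla u)$, with $f\in L^2$ and $u\in W^{1,2}$. Writing $R_t=(1+t^2\Delta)^{-1}$, we have $P_tF=(R_tf,\nabla R_tu)$.

The weight $e^{-d(z,\cdot)/t}$ is $t$-slow, so by Lemma~\ref{lem:res} the operator $t\nabla R_t$ has norm at most $2$ with respect to $\|\cdot\|_{z,t}$. With $\cP_{z,t}$ as in Definition~\ref{def:D}, it follows that
\[
\dist_{z,t}(\nabla R_tu,\nabla R_t\cP_{z,t})\le2t^{-1}\dist_{z,t}(u,\cP_{z,t}).
\]
Also, applying \eqref{D} to $R_tf$ and keeping only the scale $t\le cr$, we get
\[
\sum_{z\in X_t}\omega(z)\dist_{z,t}(R_tf,\cP_{z,t})^2\le C\|t\nabla R_tf\|_\omega^2\le C\|Q_tF\|_\omega^2.
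\]
So \eqref{D} and \eqref{LP} give \eqref{D1} for the spaces $\cP_{z,t}\oplus\nabla R_t\cP_{z,t}$.

By Theorem~\ref{thm:DB}, $\operatorname{sgn}(DB)$ is bounded. Therefore $((DB)^2)^{1/2}$ and $DB$ have the same domain, on which their norms are comparable. On pairs $(u,0)$ these operators give $(L^{1/2}u,0)$ and $(0,\nabla u)$, which proves \eqref{kato}.
\end{proof}

\section{Manifolds with the Dorronsoro property}\label{sec:ex}

\subsection{Nonnegative Bakry--\'Emery curvature}

In this subsection we assume $\Ric+\nabla^2V\ge0$. We use the following consequence of displacement interpolation \cite[Theorem 19.4]{Vi}. Given bounded Borel sets $S_0,S_1$ of positive measure, there is a random minimizing geodesic $(\gamma_\vartheta)_{0\le\vartheta\le1}$ whose endpoints are uniformly distributed in $S_0$ and $S_1$, such that
\begin{equation}\label{transport}
\text{the law of $\gamma_\vartheta$ is at most }\mu(S_0)^{\vartheta-1}\mu(S_1)^{-\vartheta}\,\mu.
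\end{equation}

\begin{lemma}\label{lem:poincare}
For locally Lipschitz $f$, and with an absolute constant $C$,
\[
\inf_{\kappa\in\mathbb C}\|f-\kappa\|_{z,t}\le Ct\,\|\nabla f\|_{z,100t},\qquad z\in M,\quad t>0.
\]
\end{lemma}

\begin{proof}
We may assume that $t=1$ and that $f$ is real. Let $B_r=B(z,r)$ and $v(r)=\mu(B_r)$, let $f_r$ be the mean of $f$ on $B_r$, and put $\mathcal E=\|\nabla f\|_{z,100}^2$. Following Rajala \cite{Ra}, split $B_r$ into two sets of equal measure, lying below and above a median of $f$. Geodesics between them have length at most $2r$ and stay in $B_{2r}$. Integrating $|\nabla f|^2$ along the geodesics in \eqref{transport} gives
\begin{equation}\label{balls}
\int_{B_r}|f-f_r|^2d\mu\le4r^2\int_{B_{2r}}|\nabla f|^2d\mu\le Ce^{3r/100}\mathcal E.
\end{equation}
In particular $v(r)|f_r-f_R|^2\le Ce^{3R/100}\mathcal E$ for $r\le R$. Applying \eqref{transport} to $B_r$ and $B_R$ gives
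\begin{equation}\label{BM}
v\big(r+\vartheta(r+R)\big)\ge v(r)^{1-\vartheta}v(R)^\vartheta.
\end{equation}

Fix a large $R_0$, and consider only dyadic radii in $[1,R_0]$. Let $R$ be one that maximizes $v(r)e^{-r/4}$. If $r\ge R$, then
\[
v(r)|f_r-f_R|^2\le e^{r/4}v(R)|f_r-f_R|^2\le Ce^{r/3}\mathcal E.
\]
If $r\le\rho<R$, then \eqref{BM} with $\vartheta=(\rho-r)/(r+R)$ gives $v(\rho)\ge v(r)e^{\vartheta(R-r)/4}\ge v(r)e^{(\rho-r)/12}$, because $R\ge2r$. Hence
\[
v(r)|f_\rho-f_{2\rho}|^2\le Ce^{r/12}e^{-(1/12-6/100)\rho}\,\mathcal E.
\]
Summing square roots over $\rho$, we obtain $v(r)|f_r-f_R|^2\le Ce^{r/3}\mathcal E$ for $r<R$ too. With \eqref{balls}, this shows that $\int_{B_r}|f-f_R|^2d\mu\le Ce^{r/3}\mathcal E$ for all our radii.

The case $r=1$ shows that $f_R$ stays bounded as $R_0\to\infty$. For any limit point $\kappa$, a decomposition into dyadic annuli gives $\|f-\kappa\|_{z,1}^2\le C\sum_re^{-r/2}e^{r/3}\mathcal E\le C\mathcal E$.
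\end{proof}

Let $\mathcal W$ be the space of smooth functions $v$ with $v,\nabla v,\nabla^2v\in L^2$.

\begin{lemma}\label{lem:affine}
For each $z$ and $t$ there is a space $\cP_{z,t}$, of dimension at most $n+1$, such that
\[
\dist_{z,t}(v,\cP_{z,t})\le C_nt^2\|\nabla^2v\|_{z,10^4t},\qquad v\in\mathcal W.
\]
\end{lemma}

\begin{proof}
Take $t=1$. We claim that, for a small $\varepsilon=\varepsilon(n)$, there is no $(n+2)$-dimensional subspace of $\mathcal W$ on which $\|\nabla^2v\|_{z,10^4}\le\varepsilon\|v\|_{z,1}$.

Suppose there is one. It has an $(n+1)$-dimensional subspace on which $\|v\|_{z,1}=\inf_\kappa\|v-\kappa\|_{z,1}$. By Lemma~\ref{lem:poincare}, the gradients $G$ of these functions form an $(n+1)$-dimensional space on which $\|\nabla G\|_{z,10^4}\le C\varepsilon\|G\|_{z,100}$. We apply Lemma~\ref{lem:poincare} again, now to $|G|$, and find
\[
\inf_\kappa\big\||G|-\kappa\big\|_{z,100}\le C\varepsilon\|G\|_{z,100}.
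\]
For small $\varepsilon$ this forces $e^{-d(z,\cdot)/100}\mu$ to be finite, and we normalize it to a probability measure $\nu$. By the Cauchy--Schwarz inequality, $|G|^2$ differs from its mean by at most $C\varepsilon\|G\|^2_{L^2(\nu)}$ in $L^1(\nu)$. Polarizing, we see that an orthonormal basis $G_0,\dots,G_n$ in $L^2(\nu)$ satisfies
\[
\int\sum_{i,j}\big|\ip{G_i}{G_j}-\delta_{ij}\big|\,d\nu\le C(n+1)^2\varepsilon<1.
\]
At some point these $n+1$ tangent vectors then have an invertible Gram matrix. This is impossible, and the claim follows.

Complete $\mathcal W$ with respect to the form $\|v\|_{z,1}^2+\varepsilon^{-2}\|\nabla^2v\|_{z,10^4}^2$, and let $S$ be the operator representing $\|v\|_{z,1}^2$ on the completion. By the claim and density, the spectral subspace of $S$ for $(\frac12,1]$ has dimension at most $n+1$. Take its image in the weighted $L^2$ space as $\cP_{z,1}$. The spectral decomposition is orthogonal for both terms of the form. So the remaining component $v'$ of $v$ satisfies $\|v'\|_{z,1}\le\varepsilon^{-1}\|\nabla^2v'\|_{z,10^4}\le\varepsilon^{-1}\|\nabla^2v\|_{z,10^4}$.
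\end{proof}

\begin{proposition}\label{prop:BE}
A metrically doubling manifold with $\Ric+\nabla^2V\ge0$ has the Dorronsoro property, with constants depending only on $n$ and the metric doubling constant.
\end{proposition}

\begin{proof}
By density we may take $u\in C_c^\infty(M)$. Then $v=(1+t^2\Delta)^{-1}u$ is smooth. Integrating Bochner's inequality against $\eta^2$, with $\eta$ Lipschitz and compactly supported, gives
\[
\|\eta\nabla^2v\|\le C\|\eta\Delta v\|+C\big\||\nabla\eta|\,\nabla v\big\|.
\]
As $M$ is complete, it follows that $v\in\mathcal W$, and that $\|\nabla^2v\|_\omega\le C\|\Delta v\|_\omega+Cr^{-1}\|\nabla v\|_\omega$ for $r$-slow $\omega$. Let $t\le r/(2\cdot10^4)$. Since $u-v=t^2\Delta v$, Lemma~\ref{lem:affine} and \eqref{netsum} give
\[
\sum_{z\in X_t}\omega(z)t^{-2}\dist_{z,t}(u,\cP_{z,t})^2\le C\|t\Delta v\|_\omega^2+C(t/r)^2\|\nabla v\|_\omega^2.
\]
With $D$ as in \eqref{Ddef}, we have $(t\Delta v,0)=Q_t(0,\nabla u)$ and $(0,\nabla v)=P_t(0,\nabla u)$. We may therefore sum over $t$ by Lemma~\ref{lem:res}.
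\end{proof}

\subsection{Finite unions}

Unlike doubling, the Dorronsoro property passes to finite unions, however the pieces meet.

\begin{lemma}\label{lem:union}
Let $(Y_i,\nu_i)$ be finitely many metrically doubling manifolds with the Dorronsoro property. Let $\Phi_i:Y_i\to M$ be Lipschitz maps with $(\Phi_i)_*\nu_i\le C\mu$. Suppose that $\Phi_i$ is bi-Lipschitz on a closed set $S_i$, that $\mu\le C(\Phi_i)_*(\nu_i|_{S_i})$ on $\Phi_i(S_i)$, and that the sets $\Phi_i(S_i)$ cover $M$. Then $M$ is metrically doubling and has the Dorronsoro property.
\end{lemma}

\begin{proof}
Metric doubling passes to subsets, bi-Lipschitz images and finite unions. For the Dorronsoro property, partition $M$ into Borel sets $Z_i\subset\Phi_i(S_i)$. It is enough to approximate $u\in C_c^\infty(M)$ on each $Z_i$ separately, since we can then take the direct sum of the approximating spaces. So fix $i$ and drop it from the notation.

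Let $K$ be a dyadic number at least three times the bi-Lipschitz constant. Given $z\in X_t$, choose $\zeta\in S$ with $d(z,\Phi\zeta)\le d(z,\Phi(S))+t$. Then choose $z'$ in the $Kt$-net of $Y$ with $d(z',\zeta)\le Kt$. For $y\in S$ the triangle inequality gives $3d(z,\Phi y)\ge d(z,\Phi\zeta)+d(\Phi\zeta,\Phi y)-2t$, and so
\[
e^{-d(z,\Phi y)/t}\le Ce^{-d(z,\Phi z')/(3t)}e^{-d(z',y)/(Kt)}.
\]
Let $\cP_{z,t}$ be the transplant to $Z$ of the approximating space $\cP^Y_{z',Kt}$ of $Y$, extended by zero. Then
\[
\dist_{z,t}(1_Zu,\cP_{z,t})^2\le Ce^{-d(z,\Phi z')/(3t)}\dist_{z',Kt}(u\circ\Phi,\cP^Y_{z',Kt})^2.
\]
Multiply by $\omega(z)t^{-2}$ and sum over $z$ and $t\le cr$, with $c$ small. By \eqref{netsum}, the points $z$ sharing a given $z'$ produce a factor of at most $C\omega(\Phi z')$. The weight $\omega\circ\Phi$ is $(r/C)$-slow. So \eqref{D} on $Y$ bounds the whole sum by $C\|\nabla(u\circ\Phi)\|^2_{\omega\circ\Phi}\le C\|\nabla u\|_\omega^2$.
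\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
Case (i) follows from Proposition~\ref{prop:BE} and Theorem~\ref{thm:main}.

In case (ii), cover each $\Sigma_i$ by finitely many closed coordinate cubes, each identified with $[0,1]^{n-n_i}$. For large $R$, the sets
\[
S=\{x\in\R^{n_i}:\pm x_j\ge R\}\times[0,1]^{n-n_i}
\]
embed in $M$ in a bi-Lipschitz way, and cover all but a relatively compact part of it. Regard $S$ as a subset of the flat manifold $Y=\R^{n_i}\times(\R/2\Z)^{n-n_i}$. Let $\Phi$ be the map that folds $Y$ onto $S$ by reflections, followed by the embedding. Cover the rest of $M$ by finitely many coordinate cubes, treated in the same way with $Y=(\R/2\Z)^n$. Each $Y$ is of type (i), so Lemma~\ref{lem:union} and Theorem~\ref{thm:main} apply.

For products, use the products of these maps $\Phi$, with the identity on factors of type (i). Their domains are again of type (i).
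\end{proof}

\begin{remark}\label{rem:dim}
In contrast with Bakry's theorem, the constants in Theorem~\ref{thm:ex}(i) must depend on $n$. Take $V=\frac12|Sx|^2$ on $\R^n$, with $S=\operatorname{diag}(s_j)>0$, and take $A$ constant. Then $L$ acts on the coefficients of linear functions as the matrix $S^2A$, and \eqref{kato} bounds the norm of $(SAS)^{1/2}S^{-1}$. By Cauchy's estimate it also bounds the derivative of this matrix at $A=1$ in any direction $E$ of norm one. That derivative has entries $E_{jk}s_j/(s_j+s_k)$. For rapidly increasing $s_j$ it approaches a triangular truncation of $E$, whose norm can be of order $\log n$. This is the mechanism behind McIntosh's abstract counterexample \cite{Mc72}.
\end{remark}

\section{Connected sums}\label{sec:glue}

\subsection{Preparatory results}

Since $L$ is maximal accretive, $\int_0^\infty\|L(s+L)^{-1}u\|^2ds\simeq\|L^{1/2}u\|^2$; see \cite{Mc}. Also, the upper bounds in \eqref{kato} for $L$ and $L^*$ together imply the lower bounds, by duality \cite{Li}. Hence $M$ has the Kato property if, for every accretive $A$ and every $L^2$ vector field $F$,
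\begin{equation}\label{K1}
\int_0^\infty\|(s+L)^{-1}\dv F\|^2ds\le C\|F\|^2;
\end{equation}
one takes $F=A\nabla u$.

Conversely, assume the Kato property. Let $\|\rho\|_{-1,\varepsilon}$ be the norm dual to $(\varepsilon\|u\|^2+\|\nabla u\|^2)^{1/2}$. Writing $\rho=(\varepsilon+L)u$ by the Lax--Milgram lemma, we obtain
\begin{equation}\label{K2}
\int_\varepsilon^\infty\|(s+L)^{-1}\rho\|^2ds\le C\big(\varepsilon\|u\|^2+\|\nabla u\|^2\big)\le C\|\rho\|_{-1,\varepsilon}^2.
\end{equation}
Letting $\varepsilon\to0$ gives \eqref{K1}. For fields supported in a fixed compact set, the next lemma allows $F$ to depend on $s$.

\begin{lemma}\label{lem:HS}
Let $M$ be noncompact and have the Kato property, and let $U\Subset M$ be open. Then
\[
\int_0^1\big\|(s+L)^{-1}\dv1_U\big\|_{2\to2}^2\,ds<\infty.
\]
\end{lemma}

\begin{proof}
Choose smooth connected domains $U\subset\Omega_n\Subset\cdots\Subset\Omega_0\Subset M$. Let $\mathcal H_j$ be the closed subspace of $L^2(\Omega_j)$ formed by the gradients of weak solutions of $L^*h=0$ in $\Omega_j$. By Caccioppoli's inequality, the restriction map $\mathcal H_j\to\mathcal H_{j+1}$ factors through the embedding $W^{1,2}(\Omega_j)\to L^2(\Omega_j)$. By Weyl's law, this embedding is in the Schatten class of order $2n$. So restriction from $\mathcal H_0$ to $\mathcal H_n$ is Hilbert--Schmidt. The same is then true of $S=1_U\Pi$, where $\Pi$ is the orthogonal projection onto $\mathcal H_0$.

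Let $v=(s+L^*)^{-1}f$, so that $\|L^*v\|\le2\|f\|$. Solving a Dirichlet problem in $\Omega_0$, write $v=h+v_0$ there, with $\nabla h\in\mathcal H_0$ and $\|\nabla v_0\|\le C\|f\|$. Then $\|1_U\nabla v\|\le\|S\nabla v\|+C\|f\|$. Taking adjoints,
\[
\big\|(s+L)^{-1}\dv1_U\big\|_{2\to2}\le\big\|(s+L)^{-1}\dv S^*\big\|_{\HS}+C.
\]
By \eqref{K1}, applied to the image of an orthonormal basis under $S^*$, the square of this Hilbert--Schmidt norm has integral at most $C\|S\|_{\HS}^2$.
\end{proof}

\subsection{The resolvent on the ends}

We begin the proof of Theorem~\ref{thm:glue}. Let $A$ be accretive on $M=M_1\#\cdots\#M_l$. Let $L_i$ be the operator on $M_i$ whose coefficient is $A$ on $E_i$ and the identity elsewhere. Choose smooth functions $\chi_i$ on $M_i$, supported in $E_i$, with $1-\chi_i$ compactly supported. Regard them also as functions on $M$, and put $\chi_0=1-\sum_{i\ge1}\chi_i\in C_c^\infty(M)$.

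Fix $F$ with $\|F\|=1$, and let $w=w(s)=(s+L)^{-1}\dv F$. By \eqref{K1}, we must show that $\int_0^\infty\|w\|^2ds\le C$. Accretivity gives
\begin{equation}\label{energy}
s\|w\|^2+\|\nabla w\|^2\le C.
\end{equation}
For any constant $\kappa$, the function $w_i=\chi_iw+(1-\chi_i)\kappa$ on $M_i$ satisfies
\begin{equation}\label{cut}
\begin{gathered}
(s+L_i)w_i=\dv(\chi_iF)-\dv\big((w-\kappa)A\nabla\chi_i\big)+f_i,\\
f_i=s\kappa(1-\chi_i)-(A\nabla w+F)\cdot\nabla\chi_i.
\end{gathered}
\end{equation}

At high energy, $s\ge1$, take $\kappa=0$. By \eqref{energy}, the last two terms in \eqref{cut} contribute $O(1/s)$ to $\|w_i\|$. So $\int_1^\infty\|\chi_iw\|^2ds\le C$, by \eqref{K1} on $M_i$. The same argument applies to $\chi_0w$, after embedding a neighbourhood of $\supp\chi_0$ in a closed manifold. Such a manifold is covered by finitely many cubes, so it has the Kato property by the proof of Theorem~\ref{thm:ex}. In view of \eqref{energy}, it remains to treat $0<s\le s_0$, for a small $s_0$ independent of $F$.

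\subsection{Low energy}

Choose smooth connected domains $U_i\Subset M_i$ containing $\supp(1-\chi_i)$, and $U\Subset M$ containing $\supp\chi_0$ and all the sets $U_i\cap E_i$. Let $s\le1$, and let $\kappa=\kappa(s)$ be the mean of $w$ on $U$. By \eqref{energy} and the Poincar\'e inequality, $\|w-\kappa\|_{L^2(U)}\le C$ and $\|f_i\|\le C$. Consequently
\begin{equation}\label{core}
\|w_i-\kappa\|_{L^2(U_i)}\le C,\qquad\|w\|\le C+C\sum_i\|w_i\|.
\end{equation}

Put $\rho_i=1_{U_i}/\mu(U_i)$, and define the flux $q_i(s)=\int f_i\,d\mu$. The function $f_i-q_i\rho_i$ is supported in $U_i$ and has mean zero. By the Poincar\'e inequality, it is the divergence of a field of bounded $L^2$ norm that vanishes outside $U_i$. So \eqref{cut} becomes
\begin{equation}\label{rep}
w_i=(s+L_i)^{-1}\dv\big(\chi_iF+1_{U_i}F_i(s)\big)+q_i(s+L_i)^{-1}\rho_i,\qquad\|F_i(s)\|\le C.
\end{equation}
We measure the two terms by
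\begin{align*}
\alpha(s)&=\sum_i\Big(\|(s+L_i)^{-1}\dv(\chi_iF)\|+\|(s+L_i)^{-1}\dv1_{U_i}\|_{2\to2}\Big),\\
\beta_i(s)&=\|(s+L_i)^{-1}\rho_i\|+\|(s+L_i^*)^{-1}\rho_i\|,
\end{align*}
and we set $g_i(s)=\|\rho_i\|_{-1,s}^2\ge g_i(1)>0$. By \eqref{K1}, Lemma~\ref{lem:HS} and \eqref{K2},
\begin{equation}\label{ab}
\int_0^1\alpha^2\le C,\qquad1+\int_s^1\beta_i^2\le Cg_i(s).
\end{equation}
On a parabolic end $g_i(s)\to\infty$ as $s\to0$, so the bound $|q_i|\le C$ is not enough. We therefore solve for the fluxes.

Let $\gamma_i=\ip{(s+L_i)^{-1}\rho_i}{\rho_i}$. By accretivity, the $\gamma_i$ lie in a fixed sector of half-angle less than $\pi/2$ about the positive axis, and $|\gamma_i|\simeq g_i$. Pair \eqref{rep} with $\rho_i$ and use \eqref{core}. This gives $q_i\gamma_i=\kappa-b_i$, where $|b_i|\le C+|\varphi_i(s)|$ and, with $s$ held fixed,
\[
\varphi_i(\sigma)=\big\langle(\sigma+L_i)^{-1}\dv\big(\chi_iF+1_{U_i}F_i(s)\big),\rho_i\big\rangle.
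\]
We have $|\varphi_i(1)|\le C$. Differentiating, and moving one resolvent onto $\rho_i$, we also have $|\varphi_i'(\sigma)|\le C\alpha(\sigma)\beta_i(\sigma)$. Hence
\begin{equation}\label{b}
|b_i(s)|\le C\Big(1+\int_s^1\alpha\beta_i\Big).
\end{equation}

Next, testing the equation for $w$ against $\chi_0$ shows that the total flux $q=\sum_iq_i$ satisfies
\[
|q|=s\,\Big|\kappa\sum_i\int_{M_i}(1-\chi_i)\,d\mu-\int_M\chi_0w\,d\mu\Big|\le Cs\|w\|.
\]
Eliminating $\kappa$ from the equations $q_i\gamma_i=\kappa-b_i$, we find
\[
q_i=\frac{\gamma_i^{-1}}{\sum_j\gamma_j^{-1}}\Big(q+\sum_j\frac{b_j-b_i}{\gamma_j}\Big).
\]
The sector condition gives $|\sum_j\gamma_j^{-1}|\simeq\sum_jg_j^{-1}$, and therefore
\begin{equation}\label{flux}
|q_i|\le Cs\|w\|+C\sum_j\frac{|b_i|+|b_j|}{g_i+g_j}.
\end{equation}

By \eqref{core} and \eqref{rep}, $\|w\|\le C(1+\alpha+\sum_i|q_i|\beta_i)$. Since $M_i$ has infinite volume, $L_i$ and $L_i^*$ are injective, so $s\beta_i(s)\to0$ as $s\to0$. For $s\le s_0$ the first term in \eqref{flux} can thus be absorbed. Write $\beta_{ij}=\beta_i+\beta_j$ and $\Theta_{ij}(s)=1+\int_s^1\beta_{ij}^2$. From \eqref{ab}, \eqref{b} and \eqref{flux} we obtain
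\[
\|w(s)\|\le C+C\alpha(s)+C\sum_{i,j}\frac{\beta_{ij}(s)}{\Theta_{ij}(s)}\Big(1+\int_s^1\alpha\beta_{ij}\Big).
\]
In each term of the sum, change variable to $x=\Theta_{ij}(s)$. Put $\psi(x)=\alpha(s)/\beta_{ij}(s)$, extended by zero outside the range of $\Theta_{ij}$. By Hardy's inequality, the integral over $0<s<1$ of the square of that term is at most
\[
\int_1^\infty\frac1{x^2}\Big(1+\int_1^x\psi\Big)^2dx\le2+8\int_1^\infty\psi^2\,dx=2+8\int_0^1\alpha^2\,ds\le C.
\]
Thus $\int_0^{s_0}\|w\|^2ds\le C$, and Theorem~\ref{thm:glue} is proved. \qed

\section{$L^p$ boundedness of the Riesz transform}

From now on $A$ is real. Then $e^{-tL}$ preserves positivity and is a contraction on every $L^p$ \cite[Chapter 4]{Ou}. By subordination, the same is true of $e^{-tL^{1/2}}$. When $M$ has the Kato property, the operators $\nabla(\varepsilon+L^{1/2})^{-1}$ are uniformly bounded on $L^2$, and the Riesz transform is their strong limit as $\varepsilon\to0$.

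We use a theorem of Brezis and Strauss \cite[Theorem 1]{BS}. Suppose that $-T$ generates a positive contraction semigroup on $L^1$ which is also contractive in the $L^\infty$ norm, and that $T$ has a bounded inverse. Let $\beta$ be a maximal monotone graph in $\R^2$ containing the origin. Then for each real $f\in L^1$ there is $u\in\dom T$ such that $g=f-Tu$ satisfies $g\in\beta(u)$ almost everywhere and $\|g\|_1\le\|f\|_1$.

\begin{proposition}\label{prop:weak}
If $M$ has the Kato property, then $\nabla L^{-1/2}$ is of weak type $(1,1)$ and bounded on $L^p$ for $1<p\le2$.
\end{proposition}

\begin{proof}
Let $f\in L^1\cap L^2$ be real, and let $\ell>0$. Apply the theorem with $T=\varepsilon+L^{1/2}$ and $\beta=\ell\operatorname{sgn}$. Then $|g|\le\ell$, with equality where $u\ne0$. Hence $\mu\{u\ne0\}\le\|f\|_1/\ell$ and $\|g\|^2\le\ell\|f\|_1$. In particular $u=T^{-1}(f-g)\in W^{1,2}$, so $\nabla u=0$ almost everywhere on $\{u=0\}$. Therefore
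\[
\mu\{|\nabla T^{-1}f|>\ell\}\le\mu\{u\ne0\}+\ell^{-2}\|\nabla T^{-1}g\|^2\le C\|f\|_1/\ell.
\]
Now let $\varepsilon\to0$ and interpolate with the $L^2$ bound.
\end{proof}

\section{Unboundedness of the Riesz transform for $p>2$}

The next proposition completes the proof of Theorem~\ref{thm:Lp}.

\begin{proposition}
Let $M$ be as in Theorem~\ref{thm:HNS}, and let $A$ be real and accretive. Then $\nabla L^{-1/2}$ is unbounded on $L^p$ for every $p>2$.
\end{proposition}

\begin{proof}
Suppose it is bounded for some $p>2$. By Theorem~\ref{thm:ex} and interpolation we may assume $p<3$. Put $\gamma=1-2/p>0$, and fix a nonzero $\rho\ge0$ in $C_c^\infty(M)$. Since $p<n_2$, radial integration on $E_2$ and a local Poincar\'e inequality give $|\ip v\rho|\le C\|\nabla v\|_p$ for $v\in W^{1,p}(M)$. As $L$ is sectorial on $L^p$, it follows that
\[
|\ip{(t^{-2}+L)^{-1}f}{\rho}|\le C\|L^{1/2}(t^{-2}+L)^{-1}f\|_p\le Ct\|f\|_p,\qquad f\in L^2\cap L^p.
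\]
By duality, $G_t=(t^{-2}+L^*)^{-1}\rho$ satisfies $\|G_t\|_{p'}\le Ct$.

Let $r$ be the radial variable on the two-dimensional end $E_1$. Fix $r_0$ so large that $\{r\ge r_0\}$ lies in the product region and misses $\supp\rho$. For $t\ge1$ we have $G_t\ge G_1$, and by Harnack's inequality $G_1\ge c_0>0$ on $\{r=r_0\}$. For large $t$, H\"older's inequality, Moser's mean value inequality on $\R^2\times\Sigma_1$ \cite{SC} and Caccioppoli's inequality give, in turn,
\[
t^{-2}\int_{r_0\le r\le2t}G_t\,d\mu\le Ct^{-\gamma},\qquad\sup_{t/2\le r\le3t}G_t\le Ct^{-\gamma},\qquad t^{-1}\int_{t\le r\le2t}|\nabla G_t|\,d\mu\le Ct^{-\gamma}.
\]

Let $\psi=(c_0-G_t)_+$ on $\{r\ge r_0\}$, and $\psi=0$ elsewhere. Test the equation for $G_t$ against $\psi\eta$, where $\eta=\min(1,(2-r/t)_+)$. The first and third bounds above give
\[
\int_{r_0\le r\le t}|\nabla\psi|^2d\mu\le Ct^{-\gamma}.
\]
On the other hand, $\psi=0$ at $r=r_0$, and by the second bound $\psi\ge c_0/2$ at $r=t$. Integrating along radii, we see that the left side is at least $1/(C\log t)$. This is a contradiction for large $t$.
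\end{proof}

\end{document}
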